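\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Bai}{{\N^\N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\WKL}{\mathrm{WKL}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\ATR}{\mathrm{ATR}_0}
\newcommand{\EXT}{\mathrm{EXT}(\eta)}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\PSG}{\mathrm{PSG}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\UC}{\mathsf{UC}_\Bai}
\newcommand{\TC}{\mathsf{TC}_\Bai}
\newcommand{\Sep}{\boldsymbol\Sigma^1_1\text{-}\mathsf{Sep}}
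\newcommand{\LSep}{\mathsf{ListSep}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\FindWS}{\mathsf{FindWS}_{\mathrm{cc}}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\half}{\tfrac12}

\title{Scattered linear extensions:\\ an analogue of $\ATR$ that is conservative over $\WKL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every scattered partial order has a scattered linear extension. We determine the strength of this classical theorem, which Downey, Hirschfeldt, Lempp and Solomon left open in 2003. It is equivalent to $\ATR$ over $\ACA$. On its own it does not imply $\ACA$, and it is conservative over $\WKL$ for restricted $\Pi^1_2$ sentences. In the Weihrauch lattice it nevertheless reaches, up to finite parallelization, the degree that Kihara, Marcone and Pauly proposed as an analogue of $\ATR$.
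\end{abstract}

\section{Introduction}

Kihara, Marcone and Pauly \cite{KMP} looked for the Weihrauch degree that corresponds to $\ATR$ by classifying theorems known to be equivalent to that system. For open determinacy and the perfect tree theorem they found a common pattern. Each theorem is a dichotomy, and one of its sides has the degree $\UC$ of unique choice on Baire space. Up to finite parallelization, the two-sided version has the degree $\TC^*$ of totalized closed choice, which they put forward as a leading candidate. Behind this search lies the question of how far computational content at this level reflects axiomatic strength.

We study a classical dichotomy whose axiomatic strength was not known. A partial order is \emph{scattered} if the rationals do not embed into it. The following is due to Bonnet and Pouzet \cite{BP}, and independently to Galvin and McKenzie. We write $\EXT$ for its countable case.

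\begin{theorem*}[Extendibility of $\eta$]
Every scattered partial order has a scattered linear extension.
\end{theorem*}

Downey, Hirschfeldt, Lempp and Solomon \cite{DHLS} showed that the corresponding statement for the integers is equivalent to $\ATR$. For $\EXT$ they showed that $\WKL$ does not suffice, and they left the exact strength open. Montalb\'an \cite{Mon06} proved $\EXT$ from $\ATR$ together with $\Sigma^1_1$ induction. J.~Miller, in unpublished work reported in \cite{Mon06,Mon11}, showed that $\EXT$ implies $\WKL$, and that it implies $\ATR$ over $\Sigma^1_1\text{-}\mathrm{AC}_0$. The problem appears in Montalb\'an's list of open questions \cite{Mon11}. These results leave equivalence with $\ATR$ over $\RCA$ as the natural guess. It turns out to be false.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item $\ATR$ proves $\EXT$, and the two are equivalent over $\ACA$.
\item $\EXT$ does not imply $\ACA$, even in $\omega$-models. The theory $\RCA+\EXT$ contains $\WKL$ and is conservative over it for restricted $\Pi^1_2$ sentences. It is $\Pi^1_1$-conservative over $\RCA$ and $\Pi^0_2$-conservative over primitive recursive arithmetic.
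\item Over $\RCA$, $\EXT$ is equivalent to the determinacy of cut-and-choose games.
\item Finding a scattered linear extension is Weihrauch equivalent to listing countably many candidates for an instance of $\Sigma^1_1$ separation, one of which is correct. Up to finite parallelization, the two-sided version of $\EXT$ has the degree $\TC^*$.
\end{enumerate}
\end{maintheorem}

So $\ATR$, whose proof-theoretic ordinal is $\Gamma_0$, is the conjunction of arithmetical comprehension and a finitistically reducible theorem of order theory. The same holds with the game form of the perfect tree theorem in place of $\EXT$.

The closest earlier phenomenon is Shore's \emph{almost theorems of hyperarithmetic analysis} \cite{Shore}. These are variants of choice schemes and of Halin's ray theorem which are conservative over $\RCA$ but become strong over $\ACA$. Pakhomov \cite{Pak} recently obtained $\Pi^1_1$-conservativity for a strong reflection scheme. We know of no earlier example of a classical theorem, taken unmodified from the literature, that is conservative over $\WKL$ and yields $\ATR$ over $\ACA$.

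Parts (1) and (2) are compatible because the conclusion of $\EXT$ is $\Pi^1_1$. A model may accept a linear extension as scattered when all its copies of the rationals lie outside the model. The main step is to show that a generic enumeration of a model of $\WKL$ always provides such an extension.

\paragraph*{Structure of the paper}
Section \ref{sec:background} collects the background. In Section \ref{sec:games} we introduce the determinacy principle $\CC$ and prove it equivalent to $\EXT$ (Theorem \ref{thm:equiv}). Section \ref{sec:atr} contains the equivalence with $\ATR$ over $\ACA$ (Theorem \ref{thm:atr}). Section \ref{sec:cons} contains the model construction (Theorem \ref{thm:model}) and the conservation results. The Weihrauch degrees are classified in Section \ref{sec:weihrauch}, and Section \ref{sec:discussion} closes with two questions.

Writing $<$ for strict inclusion of theories, the picture is:
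\[
\WKL \;<\; \RCA+\EXT \;<\; \ACA+\EXT \;=\; \ATR,
\qquad \RCA+\EXT\nvdash\ACA .
\]

\section{Background on subsystems, Weihrauch degrees and scattered orders}\label{sec:background}

\subsection{Subsystems of second-order arithmetic}

We follow Simpson \cite{Sim}. Trees are subtrees of $\N^{<\N}$. A tree $T$ \emph{survives below} $g:\N\to\N$ if for every $n$ it has a node $\sigma$ of length $n$ with $\sigma(i)\le g(i)$ for all $i<n$. A sentence is \emph{restricted $\Pi^1_2$} \cite{HSS} if it has the form $\forall X\,(A(X)\to\exists Y\,B(X,Y))$ with $A$ arithmetical and $B$ a $\Sigma^0_3$ formula.

An \emph{$\omega$-extension} of a model $\M=(N,\mathcal S)$ is an extension with the same first-order part. We write $\M[G]$ for the $\omega$-extension consisting of the sets that are $\Delta^0_1$-definable from $G$ and parameters in $\M$.

\begin{fact}[\cite{Sim}]\label{fact:simpson}\leavevmode
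\begin{enumerate}
\item (V.8.2) $\ATR$ proves the determinacy of open games with moves in $\N$.
\item (V.5.5) Over $\ACA$, $\ATR$ is equivalent to the perfect tree theorem: for every tree $T$, either $T$ has a non-empty perfect subtree or some sequence of functions includes all paths of $T$.
\item (IV.1.4, IV.4.4) Over $\RCA$, $\WKL$ is equivalent to $\Sigma^0_1$ separation, and to the statement that every tree surviving below some function has a path.
\item (IX.1.8) If $\M\models\RCA$ and $\Sigma^0_1$ induction holds with the additional parameter $G$, then $\M[G]\models\RCA$.
\end{enumerate}
\end{fact}

The next lemma is the well-known combination of Harrington's forcing with the hyperimmune-free basis argument of \cite{JS}.

\begin{lemma}\label{lem:dominated}
Every countable model $\M$ of $\RCA$ has a countable $\omega$-extension satisfying $\WKL$ in which every function is bounded pointwise by a function of $\M$.
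\end{lemma}
\begin{proof}
Force with the infinite binary trees of $\M$. A generic path $H$ gives $\M[H]\models\RCA$ \cite[Section IX.2]{Sim}. Let $T$ be a condition and $\Gamma$ a Turing functional with an oracle from $\M$. Let $T_n$ consist of the $\sigma\in T$ for which $\Gamma^\sigma(n)$ does not halt within $|\sigma|$ steps. If some $T_n$ is infinite, it forces $\Gamma^H$ to be partial. Otherwise we search, given $n$, for a level at which $T_n$ is empty, and take the largest value $\Gamma^\sigma(n)$ with $\sigma\in T$ on that level. This defines a function of $\M$ bounding $\Gamma^H$. Thus every function of $\M[H]$ is bounded by one of $\M$. Now iterate $\omega$ times, treating each infinite binary tree at some stage.
\end{proof}

\subsection{Weihrauch reducibility}

Our notation is that of \cite{KMP}; see also \cite{BGP}. We write $f\star g$ for the compositional product and $f^*$ for finite parallelization. The problem $\C_\Bai$ asks for a path through an ill-founded tree, and $\UC$ is its restriction to trees with one path. The problem $\TC$ extends $\C_\Bai$ by allowing any output on well-founded trees. The problem $\boldsymbol\Pi^0_2\text{-}\C_\N$ asks for an element of a non-empty $\Pi^0_2$ subset of $\N$.

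An instance of $\Sep$ is a sequence of pairs of trees $(T^0_n,T^1_n)_n$ such that for no $n$ do both trees have a path. A solution, or \emph{separator}, is a function $C:\N\to2$ such that $C(n)=i$ whenever $T^i_n$ has a path.

\begin{fact}[{\cite[Sections 3, 6 and 8]{KMP}}]\label{fact:kmp}
We have $\Sep\equivW\UC\equivW\UC\star\UC$ and $\boldsymbol\Pi^0_2\text{-}\C_\N\leqW\UC$. Computable instances of a problem reducible to $\UC$ have hyperarithmetical solutions. The two-sided versions of open determinacy and of the perfect tree theorem satisfy $\mathsf{Det}_{\boldsymbol\Sigma}^*\equivW\mathsf{PTT}_2^*\equivW\TC^*$.
\end{fact}

\subsection{Dense chains and lexicographic orders}

Partial orders have their domain contained in $\N$. An \emph{embedding} of $\Q$ into $P$ is a strictly increasing map. A \emph{dense chain} in $P$ is a family $(x_s)_{s\in2^{<\N}}$ with $x_{s0u}<_Px_s<_Px_{s1u}$ for all strings $s,u$. Since the dyadic rationals in $(0,1)$ are isomorphic to $\Q$, $\RCA$ proves that $P$ is scattered iff it has no dense chain.

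Given a set $I$ of \emph{labels}, consider the letters $(a,\varepsilon)$ with $a\in I$ and $\varepsilon\in\{0,\half,1\}$. Put $(a,\varepsilon)<(a,\varepsilon')$ when $\varepsilon<\varepsilon'$, and let letters with different labels be incomparable. A \emph{point} is a finite word in which the last letter, and no other, has $\varepsilon=\half$. No point is a proper prefix of another. Let $\Lambda(I)$ be the partial order of all points, where $x<y$ if at the first difference the letter of $x$ is smaller than that of $y$. The points with a given prefix form a convex set.

Given $e:\Q\to\Lambda(I)$, a rational interval $[p,q]$ with $p<q$ \emph{lies in} a word $\alpha$ if both $e(p)$ and $e(q)$ have the prefix $\alpha$. This relation is decidable.

\begin{lemma}[$\RCA$]\label{lem:split}
Let $e$ embed $\Q$ into $\Lambda(I)$, and let $[p,q]$ lie in $\alpha$. Then there are a word $\beta$ extending $\alpha$, a label $a$, and subintervals $J_0,J_1$ of $[p,q]$ such that $J_\varepsilon$ lies in $\beta(a,\varepsilon)$.
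\end{lemma}
\begin{proof}
By $\Pi^0_1$ induction there is a longest word $\beta$ that is a prefix of $e(x)$ for all $x\in(p,q)$. It extends $\alpha$ by convexity, and it is a proper prefix of each such $e(x)$. The letters following $\beta$ are pairwise equal or comparable, so they have the form $(a,\varepsilon(x))$ for a single $a$. The function $\varepsilon$ is non-decreasing, and it is not constant by the maximality of $\beta$. It takes the value $\half$ at most once. Since $(p,q)$ has no endpoints, $\varepsilon$ is $0$ on a non-empty initial segment of $(p,q)$ and $1$ on a non-empty final segment. Choose $J_0$ and $J_1$ inside these segments.
\end{proof}

\section{Cut-and-choose games}\label{sec:games}

The following abstracts the perfect set game of Davis \cite{Davis}, in the form given in \cite[Section 21.A]{Kechris}.

\begin{definition}[$\RCA$]
A \emph{cut-and-choose game} consists of a partial order $(V,\preceq)$ of \emph{positions} with a greatest element $\top$, and a set $R\subseteq V\times V$ of \emph{moves}. The \emph{outcomes} of a move $r=(r^0,r^1)$ are $r^0$ and $r^1$. The move is \emph{available} at $v$ if $r^0\preceq v$ and $r^1\preceq v$.

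Play starts at $v_0=\top$. In round $t$, the player Cut plays a move $r_t$ available at $v_t$. The player Choose answers with $i_t\in\{0,1\}$, and $v_{t+1}=r_t^{i_t}$. Cut wins if he never runs out of moves.
\end{definition}

Moves are coded by natural numbers. A \emph{strategy} for Choose is a function $\tau:\N^{<\N}\to2$. The tree $T_\tau$ of \emph{plays} consists of the sequences $(r_0,\dots,r_{n-1})$ that are legal when $i_t=\tau(r_0,\dots,r_t)$. We write $v(\pi)$ for the position reached by $\pi\in T_\tau$. The strategy is \emph{winning} if $T_\tau$ has no path. A winning strategy for Cut amounts to a \emph{scheme}: a family of moves $(r_s)_{s\in2^{<\N}}$ such that $r_{si}$ is available at $r_s^i$ for all $s$ and $i$.

One feature distinguishes these games from arbitrary open games:
\begin{equation}\label{eq:mono}
\text{a move available at some position of a play is available at all earlier ones.}
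\end{equation}

\begin{definition}
$\CC$ is the statement that every cut-and-choose game has either a scheme or a winning strategy for Choose.
\end{definition}

\begin{theorem}\label{thm:equiv}
$\EXT$ and $\CC$ are equivalent over $\RCA$.
\end{theorem}
\begin{proof}
By Lemmata \ref{lem:cc-ext} and \ref{lem:ext-cc} below.
\end{proof}

The classical proofs of $\EXT$ decompose the order by a transfinite recursion. In the next lemma a strategy guides the decomposition instead.

\begin{lemma}[$\RCA$]\label{lem:cc-ext}
$\CC$ implies $\EXT$.
\end{lemma}
\begin{proof}
Let $P$ be a partial order, and adjoin a least element $-\infty$ and a greatest element $+\infty$. The \emph{interval game} of $P$ has as positions the pairs $(a,b)$ with $a<_Pb$. We put $(a,b)\preceq(a',b')$ if $a'\le_Pa$ and $b\le_Pb'$. The moves are the pairs $((a,c),(c,b))$ with $a<_Pc<_Pb$. The middle points $c$ of the moves in a scheme form a dense chain in $P$. So if $P$ is scattered, $\CC$ gives Choose a winning strategy.

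We construct a linear extension $L$ of $P$ from an arbitrary strategy $\tau$, and then show that $L$ is scattered if $\tau$ is winning.

\emph{The pieces.} For each finite sequence $h$ of elements of $P$ we define a set $S_h\subseteq P$. When $S_h$ is non-empty we also have a play $\pi_h\in T_\tau$ of length $|h|$, reaching a position $(a_h,b_h)$ such that $a_h<_Px<_Pb_h$ for all $x\in S_h$. For the empty sequence we take $P$ and the empty play.

For $c\in S_h$, let $\pi_{hc}$ be $\pi_h$ followed by the move $((a_h,c),(c,b_h))$. Call $c$ \emph{low} if $\tau$ answers this move with $0$, and \emph{high} otherwise. Say that $c$ \emph{captures} $x\in S_h$ if either $c$ is low and $x\le_Pc$, or $c$ is high and $c\le_Px$. Every element captures itself. Let $\ell_h(x)$ be the numerically least $c\in S_h$ that captures $x$, and put
\[
S_{hc}=\{x\in S_h:\ell_h(x)=c\text{ and }x\ne c\}.
\]
This set lies strictly inside the interval chosen by $\tau$, as required. It is empty when $c\notin S_h$.

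Since $\ell_h(x)\le x$ numerically, the finite set $S_h\cap[0,m]$ is computed by primitive recursion on $h$. So the family $(S_h)_h$ exists. The numerically least element of $S_h$ belongs to no $S_{hc}$. By induction, $x\in S_h$ therefore implies $x\ge|h|$.

\emph{The order.} For $x\in S_h$ with $c=\ell_h(x)$, let $j(x)=2c+1$ if $x=c$, and $j(x)=2c$ otherwise. Put
\[
k_h(x)=\begin{cases}-1/(j(x)+1)&\text{if $c$ is low,}\\ \phantom{-}1/(j(x)+1)&\text{if $c$ is high.}\end{cases}
\]
Each fibre of $k_h$ is a singleton or one of the sets $S_{hc}$.

We claim that $x<_Py$ in $S_h$ implies $k_h(x)\le k_h(y)$. Let $c=\ell_h(x)$ and $d=\ell_h(y)$. If $d$ is low then it captures $x$, so $c\le d$. If $c$ is high then it captures $y$, so $d\le c$. It is therefore impossible that $c$ is high and $d$ is low. If $c$ is low and $d$ is high, the claim is clear. If both are low, then $c\le d$, and in case of equality $x\ne c$; so $j(x)\le j(y)$. The case where both are high is symmetric. This proves the claim.

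For distinct $x,y\in P$ there is a longest $h$ with $x,y\in S_h$, and for this $h$ we have $k_h(x)\ne k_h(y)$. Put $x<_Ly$ iff $k_h(x)<k_h(y)$. This compares the successive values of $k$ lexicographically, so $L$ is a linear order. It extends $P$ by the claim. Each $S_h$ is convex in $L$, and $k_h$ is non-decreasing on $S_h$ with respect to $L$.

\emph{Scatteredness.} Suppose that $e$ embeds $\Q$ into $L$, and that $e(p),e(q)\in S_h$ with $p<q$. Take $m\in(p,q)$. If $k_h(e(m))$ is negative, then $k_h\circ e$ takes its values on $[p,m]$ in an explicit finite set. If it is positive, the same holds on $[m,q]$. By the finite pigeonhole principle there are $p'<q'$ and $c$ with $e(p'),e(q')\in S_{hc}$.

Searching for these and iterating, we obtain $c_0,c_1,\dots$ such that every $S_{c_0\dots c_n}$ is non-empty. The plays $\pi_{c_0\dots c_n}$ form a path through $T_\tau$, so $\tau$ is not winning.
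\end{proof}

\begin{lemma}[$\RCA$]\label{lem:ext-cc}
$\EXT$ implies $\CC$.
\end{lemma}
\begin{proof}
Let $(V,\preceq,R)$ be a game with no scheme. We work in $\Lambda(R\times\{0,1\})$ and write letters as $(r,k,\varepsilon)$.

Define \emph{addresses} $\alpha$ and their positions $v(\alpha)$ by recursion. The empty word is an address with position $\top$. If $\alpha$ is an address, $r$ is available at $v(\alpha)$, and $k,\varepsilon\in\{0,1\}$, then $\alpha(r,k,\varepsilon)$ is an address with position $r^{k\oplus\varepsilon}$. Here $\oplus$ is addition modulo $2$. Extending an address can only lower its position. Let $P$ be the suborder consisting of the points $\alpha(r,k,\half)$ such that $\alpha$ is an address and $r$ is available at $v(\alpha)$.

\emph{$P$ is scattered.} Suppose that $e$ embeds $\Q$ into $P$. We define addresses $\alpha_s$, and intervals $J_s$ lying in $\alpha_s$, starting with the empty word and $[0,1]$. Given $\alpha_s$ and $J_s$, search for $\beta$, a label $(r,k)$ and two subintervals as in Lemma \ref{lem:split}. Put $r_s=r$ and $\alpha_{si}=\beta(r,k,k\oplus i)$, and let $J_{si}$ be the subinterval lying in $\alpha_{si}$. The move $r_s$ is available at $v(\beta)\preceq v(\alpha_s)$, and $v(\alpha_{si})=r_s^i$. So $(r_s)_s$ is a scheme, a contradiction.

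\emph{The strategy.} Let $L$ be a scattered linear extension of $P$. List $2^{<\N}$ as $s_0,s_1,\dots$ in order of length. During a play, Choose builds new addresses $\gamma_s$, beginning with the empty word as $\gamma_{s_0}$. She maintains that at the start of round $t$ the address $\gamma_{s_t}$ is defined, and that every address defined so far has position $\succeq v_t$.

Suppose that Cut plays $r$ in round $t$, and write $s=s_t$. By the invariant, $r$ is available at $v(\gamma_s)$. Let $k\in\{0,1\}$ be such that
\[
\gamma_s(r,k,\half)<_L\gamma_s(r,1-k,\half).
\]
Choose answers $k$ and sets
\[
x_s=\gamma_s(r,k,\half),\qquad\gamma_{s0}=\gamma_s(r,k,0),\qquad\gamma_{s1}=\gamma_s(r,1-k,1).
\]
Both new addresses have position $r^k=v_{t+1}\preceq v_t$, so the invariant is preserved.

An infinite play would define $x_s$ for every $s$. The point $x_{s0u}$ has the prefix $\gamma_{s0}$, so $x_{s0u}<_Px_s$. The point $x_{s1u}$ has the prefix $\gamma_{s1}$, so
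\[
x_s<_L\gamma_s(r,1-k,\half)<_Px_{s1u}.
\]
This would be a dense chain in $L$. Hence the strategy is winning.
\end{proof}

\section{$\CC$ and $\ATR$}\label{sec:atr}

\subsection{The perfect set game}

The \emph{perfect set game} of a non-empty tree $T$ has the nodes of $T$ as positions, with $\sigma\preceq\sigma'$ if $\sigma$ extends $\sigma'$. Its moves are the pairs of incomparable nodes. Let $\PSG$ be the restriction of $\CC$ to these games.

\begin{theorem}\label{thm:atr}
Over $\ACA$, the statements $\ATR$, $\EXT$, $\CC$ and $\PSG$ are equivalent.
\end{theorem}
\begin{proof}
The condition that Cut eventually makes an illegal move is open. So $\ATR$ proves $\CC$ by Fact \ref{fact:simpson}(1). By Theorem \ref{thm:equiv}, it remains to derive the perfect tree theorem from $\PSG$. For this we carry out the argument of \cite{Davis} in $\ACA$.

Let $T$ be a non-empty tree without a non-empty perfect subtree. The prefixes of the outcomes in a scheme would form such a subtree, so Choose has a winning strategy $\tau$. For $\pi\in T_\tau$, let $A_\pi$ consist of the nodes $\sigma\preceq v(\pi)$ such that
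\[
\tau(\pi\fr(\sigma,\sigma'))=1\quad\text{for every node $\sigma'\preceq v(\pi)$ incomparable with $\sigma$.}
\]
Let $f_\pi(n)$ be the least value $\sigma(n)$ with $\sigma\in A_\pi$ and $|\sigma|>n$, or $0$ if there is none. The sequence $(f_\pi)_\pi$ exists by arithmetical comprehension.

Let $f$ be a path of $T$. There is a play $\pi$ such that $v(\pi)$ is a prefix of $f$, but no extension of $\pi$ by one move reaches a prefix of $f$. Otherwise repeated search would give a path through $T_\tau$.

Consider $\sigma\preceq v(\pi)$. If $\sigma$ is a prefix of $f$, then $\tau$ never picks $\sigma$ after $\pi$, so $\sigma\in A_\pi$. If it is not, then $\sigma'=f\res|\sigma|$ extends $v(\pi)$ and is incomparable with $\sigma$. Since $\tau$ does not pick $\sigma'$, we have $\sigma\notin A_\pi$. Hence $f=f_\pi$, and the sequence includes all paths of $T$. Fact \ref{fact:simpson}(2) now gives $\ATR$.
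\end{proof}

\subsection{Separation by a list}

Over $\RCA$, what remains of $\Sigma^1_1$ separation is a version with countably many guesses. Weakenings of choice schemes in this spirit occur in \cite{Shore}. Given an instance $(T^0_n,T^1_n)_n$ of $\Sep$, an \emph{error} of $C:\N\to2$ is a pair $(n,f)$ such that $f$ is a path of $T_n^{1-C(n)}$.

\begin{proposition}[$\RCA+\CC$]\label{prop:list}
For every instance of $\Sep$ there is a sequence $(C_j)_j$ of functions $\N\to2$ for which there is no sequence $(n_j,f_j)_j$ with each $(n_j,f_j)$ an error of $C_j$.
\end{proposition}
\begin{proof}
We may assume that all the trees are non-empty. A position is a finite list of triples $(n,i,\sigma)$ with $\sigma\in T^i_n$. Put $u\preceq v$ if $u$ arises from $v$ by extending the strings and appending further triples. Call $u$ \emph{full} if all its strings have length $|u|$. The moves are
\[
r(u,n)=\bigl(u\fr(n,0,\emptyset),\ u\fr(n,1,\emptyset)\bigr)\qquad\text{for full $u$ and $n\in\N$.}
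\]
The two outcomes have incompatible last entries. Therefore $r(u,n)$ is available at $v$ iff $u\preceq v$.

Consider an infinite play that begins with the move $r(u,n)$ and the answer $i$. The full lists used in later rounds become longer and longer. So their strings in entry number $|u|$ form a path through $T^i_n$. A scheme would give such a path for both values of $i$. Hence there is no scheme, and Choose has a winning strategy $\tau$.

For $\pi\in T_\tau$ and full $u\preceq v(\pi)$ put
\[
C_{\pi,u}(n)=1-\tau(\pi\fr r(u,n)),
\]
and arrange these functions in a sequence. Suppose that we had a sequence of errors, one for each of them. We construct a path through $T_\tau$.

Before round $t$ we have a play $\pi_t$. For each $j<t$ we have numbers $n_j,i_j$ and a path $f_j$ of $T^{i_j}_{n_j}$, taken from the sequence of errors. The full list $u_t=(n_j,i_j,f_j\res t)_{j<t}$ satisfies $u_t\preceq v(\pi_t)$. Let $(n_t,f_t)$ be the given error of $C_{\pi_t,u_t}$, and let Cut play $r(u_t,n_t)$. The answer is $i_t=1-C_{\pi_t,u_t}(n_t)$. So $f_t$ is a path of $T^{i_t}_{n_t}$, and $u_{t+1}\preceq v(\pi_{t+1})$. Only indices of paths have to be carried along, so this recursion is available in $\RCA$. It contradicts the choice of $\tau$.
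\end{proof}

We recover the first of Miller's results.

\begin{corollary}[Miller]\label{cor:wkl}
$\EXT$ implies $\WKL$ over $\RCA$.
\end{corollary}
\begin{proof}
Let $\varphi_0,\varphi_1$ be $\Sigma^0_1$ formulas that never hold of the same $n$. Let $T^i_n$ consist of the empty sequence and the constant sequences whose value witnesses $\varphi_i(n)$. If none of the $C_j$ from Proposition \ref{prop:list} were a separator, we could find an error of each by search. So $\Sigma^0_1$ separation holds.
\end{proof}

\section{Conservation over $\WKL$}\label{sec:cons}

\begin{definition}
An $\omega$-extension $\M'$ of $\M$ is \emph{faithful} if every tree of $\M$ that has a path in $\M'$ already has a path in $\M$.
\end{definition}

\begin{theorem}\label{thm:model}
Every countable model of $\WKL$ has a countable faithful $\omega$-extension that satisfies $\WKL+\CC$.
\end{theorem}

The proof uses the lemmata of the next two subsections. Throughout them, $\M=(N,\mathcal S)$ is a countable model of $\WKL$. Its first-order part may be nonstandard, and ``finite'' is meant in the sense of $\M$.

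\subsection{A generic enumeration of the model}

A \emph{condition} is a function $p:\{0,\dots,k-1\}\times N\to2$ that belongs to $\mathcal S$, where $k\in N$. Thus a condition consists of finitely many infinite \emph{rows} $p(t,\cdot)$. Conditions are ordered by extension. Fix a filter that meets every dense set definable over $\M$, and let $G:N\times N\to2$ be its union.

A \emph{patch} is a finite partial function from $N\times N$ to $2$. If a patch $\sigma$ is compatible with a condition $p$, then some condition contains $p\cup\sigma$. Every restriction of $G$ to a finite set is a patch.

\begin{lemma}\label{lem:rca}
$\M[G]\models\RCA$.
\end{lemma}
\begin{proof}
Let $\varphi(n,G)$ be $\Sigma^0_1$ with parameters in $\M$. It is equivalent to $\exists\sigma\subseteq G\ \psi(n,\sigma)$, where $\psi$ is $\Sigma^0_1$ over $\M$ and is preserved by enlarging $\sigma$. Fix $b\in N$ and a condition $p$.

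Consider the finite sets $F\subseteq[0,b)$ for which some patch $\sigma$ compatible with $p$ satisfies $\psi(n,\sigma)$ for all $n\in F$. By $\Sigma^0_1$ induction in $\M$ there is such an $F$ of maximal size. Fix a corresponding $\sigma$. If $G$ contains $p\cup\sigma$, then maximality gives $\{n<b:\varphi(n,G)\}=F$.

By genericity, this set is therefore coded in $N$ for every $b$. This yields $\Sigma^0_1$ induction relative to $G$, and Fact \ref{fact:simpson}(4) applies.
\end{proof}

Every function of $\M[G]$ has the form $\Gamma^G$ for a Turing functional $\Gamma$ with a further oracle from $\mathcal S$. For a patch $\sigma$, we regard $\Gamma^\sigma(n)$ as defined if the computation halts within $|\sigma|$ steps and only queries the domain of $\sigma$. This is decidable, and it persists when $\sigma$ is enlarged.

\begin{lemma}\label{lem:condition}
Let $\Gamma^G$ be total. Let $\mathcal F$ be a set of patches, definable over $\M$, none of which is contained in $G$. Then there is a condition $p\subseteq G$ such that:
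\begin{enumerate}
\item no member of $\mathcal F$ is compatible with $p$;
\item for every condition $p'\supseteq p$ and every $n$, there is a patch $\sigma$ compatible with $p'$ such that $\Gamma^\sigma\res n$ is defined.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions that satisfy (1) or contain a member of $\mathcal F$ are dense. So $G$ contains a condition satisfying (1).

Call a condition \emph{blocked} if for some $n$ it is compatible with no patch defining $\Gamma^\sigma\res n$. The conditions that satisfy (2) or are blocked are dense. By Lemma \ref{lem:rca}, each $\Gamma^G\res n$ is computed from a finite part of $G$, so $G$ contains no blocked condition. Hence $G$ contains a condition satisfying (2). Both properties pass to extensions, so the longer of the two conditions works.
\end{proof}

The next argument is familiar from Cohen forcing; compare \cite{HSS}.

\begin{lemma}\label{lem:trees}
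If a tree $T\in\mathcal S$ survives below a function of $\M[G]$, then $T$ has a path in $\M$.
\end{lemma}
\begin{proof}
Let the function be $\Gamma^G$. Let $\mathcal F$ consist of the patches $\sigma$ such that, for some $n$, the sequence $\Gamma^\sigma\res n$ is defined and $T$ has no node of length $n$ bounded by it. Take $p$ from Lemma \ref{lem:condition}.

Using (2), search in $\M$ for patches $\sigma_0\subseteq\sigma_1\subseteq\cdots$ that are compatible with $p$ and such that $\Gamma^{\sigma_n}\res n$ is defined. By (1), $T$ survives below the function $n\mapsto\Gamma^{\sigma_{n+1}}(n)$, which belongs to $\M$. Now apply Fact \ref{fact:simpson}(3).
\end{proof}

\subsection{The generic strategy}

Let Choose answer in round $t$ according to row $t$ of the generic:
\[
\tau_G(r_0,\dots,r_t)=G(t,r_t).
\]
This strategy does not depend on the game. The following is the central lemma.

\begin{lemma}\label{lem:generic}
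Let $(V,\preceq,R)$ be a cut-and-choose game in $\M$. If its tree of plays $T_{\tau_G}$ survives below a function of $\M[G]$, then the game has a scheme in $\M$.
\end{lemma}

The difficulty is that Cut can inspect $G$ before he moves, so a single play need not show that both outcomes of any move are good for him. We therefore vary an entire row that has not yet been inspected, and use compactness. Property \eqref{eq:mono} then carries the resulting move back to an earlier position.

\begin{proof}
Let the function be $\Gamma^G$. A patch $\sigma$ \emph{settles} $n$ if $\Gamma^\sigma\res n$ is defined, and $\sigma(t,r)$ is defined for all $t<n$ and $r\le\Gamma^\sigma(t)$. In that case a \emph{$(\sigma,n)$-play} is a sequence $(r_0,\dots,r_{n-1})$ with $r_t\le\Gamma^\sigma(t)$ that is legal when the answers are $i_t=\sigma(t,r_t)$. Let $E(\sigma,n)$ be the finite set of positions reached by these plays.

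Apply Lemma \ref{lem:condition} to the set of patches $\sigma$ that settle some $n$ with $E(\sigma,n)=\emptyset$. By hypothesis none of these is contained in $G$. Let $p$ be the resulting condition. From now on we argue inside $\M$.

A \emph{stage} is a pair $(\sigma,n)$ such that $\sigma$ is compatible with $p$ and settles $n$. Being a stage is decidable, and by (1) we have $E(\sigma,n)\ne\emptyset$ for every stage.

\medskip\noindent\emph{Claim 1.} For every stage $(\sigma,n)$ there are $m\ge n$ and a finite set $\mathcal K$ of stages $(\sigma',m+1)$ with $\sigma'\supseteq\sigma$, such that every $\chi:\N\to2$ extends the row $\sigma'(m,\cdot)$ of some member of $\mathcal K$.

\smallskip
Choose $m\ge n$ beyond all the rows that meet $p$ or $\sigma$. Given $\chi$, there is a condition $p'\supseteq p\cup\sigma$ whose last row is row $m$ and equals $\chi$. By (2), some patch compatible with $p'$ defines $\Gamma\res(m+1)$. Adding $\sigma$ and finitely many further values of $p'$, we obtain a stage $(\sigma',m+1)$ with $\sigma'\supseteq\sigma$ and $\sigma'(m,\cdot)\subseteq\chi$. Thus the rows $\sigma'(m,\cdot)$ of such stages determine an enumerable open cover of Cantor space. By $\WKL$ there is a finite subcover. This proves Claim 1.

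\medskip
The property required of $m$ and $\mathcal K$ is decidable, so we can compute them from the stage. Write $\mathcal K(\sigma,n)$ for the set found. By primitive recursion define finite sets of stages and a bound:
\begin{gather*}
\mathcal T_0=\{(\emptyset,0)\},\qquad
\mathcal T_{j+1}=\bigcup\{\mathcal K(\sigma,n):(\sigma,n)\in\mathcal T_j\},\\
b(j)=\max\{\Gamma^{\sigma'}(m):(\sigma',m+1)\in\mathcal T_{j+1}\}.
\end{gather*}

Every position is \emph{$(j,0)$-rich}. A position $v$ is \emph{$(j,d+1)$-rich} if some move $r\le b(j)$ is available at $v$ and has two $(j+1,d)$-rich outcomes. Equivalently, $v$ is $(j,d)$-rich if there is a finite scheme $(r_s)_{|s|<d}$, with all its moves available at $v$, such that $r_s\le b(j+|s|)$. So richness is decidable.

\medskip\noindent\emph{Claim 2.} For all $d$ and $j$ and all $(\sigma,n)\in\mathcal T_j$, the set $E(\sigma,n)$ contains a $(j,d)$-rich position.

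\smallskip
We use $\Pi^0_1$ induction on $d$. The case $d=0$ holds because $E(\sigma,n)\ne\emptyset$. Assume the claim for $d$, and let $(\sigma,n)\in\mathcal T_j$.

Put $\chi(r)=0$ if $r$ is a move and $r^0$ is not $(j+1,d)$-rich, and $\chi(r)=1$ otherwise. Then, for every move $r$:
\begin{equation}\label{eq:chi}
\text{if $r^{\chi(r)}$ is $(j+1,d)$-rich, then both outcomes of $r$ are.}
\end{equation}
Take $(\sigma',m+1)\in\mathcal K(\sigma,n)$ with $\sigma'(m,\cdot)\subseteq\chi$. By the induction hypothesis, some $(\sigma',m+1)$-play $(r_0,\dots,r_m)$ reaches a $(j+1,d)$-rich position. This position is $r_m^{\chi(r_m)}$. By \eqref{eq:chi}, both outcomes of $r_m$ are $(j+1,d)$-rich. Moreover, $r_m\le\Gamma^{\sigma'}(m)\le b(j)$.

Since $\sigma\subseteq\sigma'$ and $n\le m$, the sequence $(r_0,\dots,r_{n-1})$ is a $(\sigma,n)$-play. Let $v\in E(\sigma,n)$ be the position it reaches. By \eqref{eq:mono}, the move $r_m$ is available at $v$. Hence $v$ is $(j,d+1)$-rich. This proves Claim 2.

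\medskip
Taking $j=0$, we find that $\top$ is $(0,d)$-rich for every $d$. So there are finite schemes of every depth with $r_s\le b(|s|)$. Fact \ref{fact:simpson}(3) yields a scheme in $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Given a countable model $\M$ of $\WKL$, choose $G$ as above. Let $\M^+$ be the extension of $\M[G]$ provided by Lemma \ref{lem:dominated}. A tree of $\M[G]$ that has a path in $\M^+$ survives below a function of $\M[G]$. By Lemma \ref{lem:trees}, $\M^+$ is therefore a faithful extension of $\M$. By Lemma \ref{lem:generic}, $\tau_G$ is winning in $\M^+$ for every game of $\M$ that has no scheme in $\M$.

Let $\M_0=\M$ and $\M_{n+1}=\M_n^+$, and let $\M'$ be the union of this chain. It satisfies $\WKL$, and it is a faithful extension of every $\M_n$. Consider a game of $\M_n$ that has no scheme in $\M'$. Then Choose has a winning strategy in $\M_{n+1}$. The tree of plays against it belongs to $\M_{n+1}$, so by faithfulness it has no path in $\M'$. Thus $\M'\models\CC$.
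\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:cons}\leavevmode
\begin{enumerate}
\item $\RCA+\EXT$ and $\WKL$ prove the same restricted $\Pi^1_2$ sentences.
\item $\RCA+\EXT$ is $\Pi^1_1$-conservative over $\RCA$ and $\Pi^0_2$-conservative over primitive recursive arithmetic.
\item There is an $\omega$-model of $\RCA+\EXT$ that does not contain $\emptyset'$.
\end{enumerate}
\end{corollary}
\begin{proof}
We first observe that if a $\Sigma^0_3$ formula $B(Y)$ with parameters in $\M$ has a solution in a faithful extension satisfying $\RCA$, then it has one in $\M$. Fix a witness for the leading quantifier, and write the rest of $B$ as $\forall m\,\exists n\,\theta(m,Y\res n)$ with $\theta$ bounded. Let $T\in\M$ be the tree of sequences $(\xi_0,\dots,\xi_{k-1})$ of binary strings, each properly extending the previous one, such that for each $m<k$ some prefix $\xi$ of $\xi_m$ satisfies $\theta(m,\xi)$. Provably in $\RCA$, $T$ has a path iff $\forall m\,\exists n\,\theta(m,Y\res n)$ has a solution. The observation follows.

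Suppose that a restricted $\Pi^1_2$ sentence fails in a countable model of $\WKL$. By the observation, it also fails in the extension given by Theorem \ref{thm:model}. That extension satisfies $\EXT$ by Theorem \ref{thm:equiv}. Together with Corollary \ref{cor:wkl}, this proves (1).

Every $\Pi^1_1$ sentence is equivalent to a restricted $\Pi^1_2$ sentence. So (2) follows from (1) and the corresponding conservation theorems for $\WKL$ \cite[Sections IX.2 and IX.3]{Sim}.

For (3), apply Theorem \ref{thm:model} to a countable $\omega$-model of $\WKL$ that omits $\emptyset'$, and note that ``$Y=\emptyset'$'' is $\Pi^0_2$.
\end{proof}

In particular, $\EXT$ implies neither Ramsey's theorem for pairs nor $\Sigma^0_2$ bounding. It is not provable in $\ACA$ either, by Theorem \ref{thm:atr}. Since $\CC$ implies $\PSG$, the game form of the perfect tree theorem is also conservative over $\WKL$ for restricted $\Pi^1_2$ sentences.

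\section{The one-sided and two-sided versions of $\EXT$}\label{sec:weihrauch}

We now work in the standard universe. Partial orders and games are represented by their characteristic functions.

\subsection{Finding scattered linear extensions}

\begin{definition}
$\Ext_1$ maps a scattered partial order to any of its scattered linear extensions. $\FindWS$ maps a cut-and-choose game with no scheme to any winning strategy for Choose. $\LSep$ maps an instance of $\Sep$ to any sequence $(C_j)_j$ of functions $\N\to2$ that includes a separator.
\end{definition}

\begin{theorem}\label{thm:onesided}
$\Ext_1\equivW\FindWS\equivW\LSep\leW\UC\equivW\boldsymbol\Pi^0_2\text{-}\C_\N\star\Ext_1$.
\end{theorem}

We use the usual rank of a game with no scheme. Let $V_0=V$. Let $V_{\xi+1}$ consist of the positions at which some move with both outcomes in $V_\xi$ is available, and take intersections at limit ordinals. This decreasing sequence reaches the empty set, since a non-empty fixed point would give a scheme. Let $\rho(v)$ be the largest $\xi$ with $v\in V_\xi$, and put $\mu(r)=\min\{\rho(r^0),\rho(r^1)\}$. Then
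\[
\rho(v)=\sup\{\mu(r)+1: r\text{ is available at }v\}.
\]
In particular, $\rho$ never increases along a play, and it drops whenever Choose picks an outcome of rank $\mu(r)$.

For an arbitrary game and $D\subseteq V\times V$, let $\Theta(D)$ be the set of pairs $(v,w)$ with the following property. There is a move $r$ available at $v$ such that every move available at $w$ has an outcome $w'$ with $(r^0,w')\in D$ and $(r^1,w')\in D$. The operator $\Theta$ is arithmetical in the game. It is monotone, so it has a fixed point.

\begin{lemma}\label{lem:fixed}
If the game has no scheme, the only fixed point of $\Theta$ is $\{(v,w):\rho(v)>\rho(w)\}$.
\end{lemma}
\begin{proof}
Let $D=\Theta(D)$. We show by induction on $\rho(v)$ that $(v,w)\in D$ implies $\rho(v)>\rho(w)$. Take a move $r$ witnessing $(v,w)\in\Theta(D)$, and let $r^i$ have rank $\mu(r)<\rho(v)$. Every move $r'$ available at $w$ has an outcome $w'$ with $(r^i,w')\in D$. By the induction hypothesis, $\mu(r)>\rho(w')\ge\mu(r')$. Hence $\mu(r)\ge\rho(w)$, and so $\rho(v)>\rho(w)$.

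For the converse we use induction on $\rho(w)$. If $\rho(v)>\rho(w)$, take $r$ available at $v$ with $\mu(r)\ge\rho(w)$. Every move available at $w$ has an outcome $w'$ with $\rho(w')<\rho(w)\le\mu(r)$. By the induction hypothesis, $(r^0,w')$ and $(r^1,w')$ belong to $D$. So $(v,w)\in\Theta(D)=D$.
\end{proof}

The problem $\LSep$ is densely realized in the sense of \cite{BHK}, which has the following standard consequence.

\begin{lemma}\label{lem:dense}
Let $f\leqW\LSep$. If $f$ takes values in $\N$, or is single-valued with values in $\Bai$, then $f$ is computable.
\end{lemma}
\begin{proof}
Any finite amount of information about a sequence $(C_j)_j$ is consistent with a solution, since a separator can be placed at an untouched index. To compute the value of $f$, or one of its digits, we search for finite information on which the outer reduction produces that output.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
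The constructions in Lemmata \ref{lem:cc-ext} and \ref{lem:ext-cc} are uniformly computable, so $\Ext_1\equivW\FindWS$. The construction in Proposition \ref{prop:list} gives $\LSep\leqW\FindWS$: if no $C_j$ were a separator, we could choose an error of each.

Conversely, by Lemma \ref{lem:fixed} the relation $\rho(v)>\rho(w)$ is $\Sigma^1_1$, uniformly in the game. So we can compute trees $T^i_r$ that are ill-founded iff $r$ is a move and $\rho(r^{1-i})>\rho(r^i)$. They form an instance of $\Sep$, and a separator always picks an outcome of rank $\mu(r)$. Given a sequence $(C_j)_j$ that includes a separator, let Choose answer $C_j(r_t)$ in each round $t=\langle j,k\rangle$. Along an infinite play the rank would never increase and would drop infinitely often. So this strategy is winning, and $\FindWS\leqW\LSep$.

Clearly $\LSep\leqW\Sep\equivW\UC$, and this reduction is strict by Lemma \ref{lem:dense}. Fact \ref{fact:kmp} then gives $\boldsymbol\Pi^0_2\text{-}\C_\N\star\Ext_1\leqW\UC$.

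For the last reduction, let $T$ have the unique path $f$. As in \cite{KMP}, for each finite sequence $\sigma$ let $T^0_\sigma$ consist of the nodes of $T$ comparable with $\sigma$, and $T^1_\sigma$ of the nodes not extending $\sigma$. The only separator is $0$ exactly on the prefixes of $f$. Apply $\LSep$. The condition that $\{\sigma:C_j(\sigma)=0\}$ is a subtree of $T$ with exactly one node of each length is $\Pi^0_2$ in $j$, relative to $T$ and the list. It holds for some $j$, and from any such $j$ we compute $f$.
\end{proof}

\begin{corollary}
Every computable scattered partial order has a hyperarithmetical scattered linear extension. For every hyperarithmetical set $A$ there is a computable scattered partial order all of whose scattered linear extensions compute $A$.
\end{corollary}
\begin{proof}
The first statement follows from $\Ext_1\leqW\UC$. For the second, $A$ is the only separator of some computable instance of $\Sep$, and $\LSep\leqW\Ext_1$.
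\end{proof}

\subsection{The two-sided version}

\begin{definition}
$\Ext_2$ maps an arbitrary partial order $P$ to any pair $(L,e)\in\Bai\times\Bai$ such that either $L$ codes a scattered linear extension of $P$, or $e$ codes an embedding of $\Q$ into $P$.
\end{definition}

\begin{theorem}\label{thm:twosided}
$\TC\leqW\Ext_2\leqW\TC\times\C_\Bai$. Consequently
\[
\Ext_2^*\equivW\TC^*\equivW\mathsf{Det}_{\boldsymbol\Sigma}^*\equivW\mathsf{PTT}_2^*.
\]
\end{theorem}
\begin{proof}
For the upper bound, the embeddings of $\Q$ into $P$ form a closed set, to which we apply $\TC$ to obtain $e$. The fixed points of $\Theta$ for the interval game of $P$ form a non-empty arithmetical set, so $\C_\Bai$ finds one, say $D$. Let Choose answer $r$ with $1$ iff $(r^0,r^1)\in D$. Compute $L$ from this strategy as in Lemma \ref{lem:cc-ext}. If $P$ is scattered, then the strategy is winning by Lemma \ref{lem:fixed}, and $L$ is scattered. Otherwise $e$ is an embedding.

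For the lower bound, given a tree $T$, let $P_T$ consist of the points of $\Lambda(\N)$ whose sequence of labels belongs to $T$. If $T$ has a path, then the points whose labels follow that path form a dense chain. In that case every solution $(L,e)$ for $P_T$ has an embedding as its second component.

Given any $e$, we apply the search of Lemma \ref{lem:split} repeatedly, always continuing in $J_0$, and output the labels of the growing word. In parallel we search for a finite proof that $e$ is not an embedding into $P_T$. If we find one, we continue the output with zeros. This procedure always produces an element of $\Bai$, and it produces a path of $T$ if $e$ is an embedding. So it solves $\TC$.

The final statement follows from $\C_\Bai\leqW\TC$ and Fact \ref{fact:kmp}.
\end{proof}

\section{Open questions and discussion}\label{sec:discussion}

By Theorem \ref{thm:twosided}, the classification up to finite parallelization proposed in \cite{KMP} does not distinguish $\EXT$ from open determinacy or the perfect tree theorem. Over $\ACA$ this agrees with reverse mathematics. Over $\RCA$ it does not, since $\EXT$ is finitistically reducible. Thus the degree $\TC^*$ does not certify the strength of $\ATR$, or even that of $\ACA$. The finer classification in Theorem \ref{thm:onesided} does register the difference: a scattered linear extension contains the hyperarithmetical information, but a further arithmetical choice is needed to locate it.

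It is natural to ask how much less than $\ACA$ would suffice to bring out the strength of $\EXT$. Extensions that add solutions to Ramsey's theorem for pairs are in general not faithful, so our construction does not answer the following.

\begin{question}
Does $\RCA+\mathrm{RT}^2_2+\EXT$ prove $\ACA$, and hence $\ATR$?
\end{question}

In the Weihrauch lattice, separation by a list is as strong as the determinacy of all cut-and-choose games. Our proof of this uses ordinal ranks, which are not available in $\RCA$.

\begin{question}
Over $\RCA$, does $\CC$ follow from the conclusion of Proposition \ref{prop:list}, or from $\PSG$?
\end{question}

\end{document}
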